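\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Phase transitions and nonadapted equilibrium states for dispersing billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a finite horizon dispersing billiard, the geometric potential $-t\log J^uT$ is known to have analytic pressure and a unique equilibrium state when $0<t<t_*$, where $t_*>1$ depends on the table. We show that this does not extend to all $t>0$. We construct tables with circular scatterers whose pressure has a phase transition at a parameter $t_c>1$, as close to $1$ as we wish. For $t>t_c$ there are exactly two ergodic equilibrium states. They are exchanged by time reversal, and they are nonatomic, nonadapted and of zero entropy. On the same tables a locally constant potential has two ergodic equilibrium states, and an open set of H\"older potentials has phase transitions.
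\end{abstract}

\section{Introduction}

For a mixing Anosov diffeomorphism, every H\"older potential has a unique equilibrium state and the pressure is analytic \cite{Bowen,Ruelle}. The collision map $T$ of a finite horizon dispersing billiard \cite{Sinai} is also mixing and uniformly hyperbolic, but it has a singular set $\cS$ caused by grazing collisions. A basic problem is to decide how much of the classical theory survives these singularities.

The results so far give uniqueness in a growing number of cases. Write $\chi(\mu)=\int\log J^uT\,d\mu$ for the positive Lyapunov exponent of an invariant probability measure $\mu$, and let
\[
P(t)=\sup_\mu\{h_\mu(T)-t\chi(\mu)\}
\]
be the geometric pressure. Following work of Chen, Wang and Zhang for $t$ near $1$ \cite{cwz}, Baladi and Demers \cite{bd2} found for each table a number $t_*>1$ such that $P$ is analytic on $(0,t_*)$. For these $t$ the equilibrium state is unique, mixing and fully supported. It is also \emph{adapted}, that is,
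\[
\int|\log d(x,\cS)|\,d\mu<\infty ,
\]
which is the condition needed for Pesin theory and symbolic coding \cite{KS,LM}. At $t=0$, uniqueness was proved in \cite{bd1} under a sparse recurrence condition, and by Climenhaga and Day \cite{CD} for every finite horizon table. In the other direction, Climenhaga, Demers, Lima and Zhang \cite{CDLZ} used a grazing periodic orbit to construct nonadapted measures of positive entropy. On their tables the pressure jumps to $+\infty$ for $t<0$, even if only adapted measures are counted.

We address two questions left open by these works. The first is whether the bound $t<t_*$ is only a limitation of the method, or whether a phase transition can occur at a positive value of $t$. We show that it can, and that no interval larger than $(0,1]$ is free of phase transitions for all tables.

\begin{theorem}\label{thm-geometric}
For every $t_0>1$ there is a finite horizon planar dispersing billiard, all of whose scatterers are disks, with two distinct ergodic measures $\mu^+,\mu^-$ and a number $t_c\in(1,t_0]$ such that the following hold.
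\begin{enumerate}[\rm(a)]
\item The measures $\mu^\pm$ are time reversals of each other. They are nonatomic, have zero entropy and are not adapted. They have the same finite Lyapunov exponent $\chi_*$, and every other ergodic measure has a larger one.
\item $P(t)>-t\chi_*$ for $0<t<t_c$, and $P(t)=-t\chi_*$ for $t\ge t_c$. In particular, $P$ is not analytic at $t_c$.
\item For every $t>t_c$, the ergodic equilibrium states of $-t\log J^uT$ are exactly $\mu^+$ and $\mu^-$.
\end{enumerate}
\end{theorem}

The geometric potential is unbounded, and one might blame the transition on this. The second question is whether uniqueness holds at least for all H\"older potentials. Carrand \cite{Carrand} proved it for potentials that have small oscillation and satisfy a pressure gap condition. In general it fails, even for a potential that depends only on which scatterer is hit.

\begin{theorem}\label{thm-holder}
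Let $0<\kappa\le1$. The tables of Theorem~\ref{thm-geometric} can be chosen to carry a potential $g_0$, constant on each scatterer, with the following property. If $\|g-g_0\|_{C^\kappa}\le1$, then for all $t\ge1$
\[
\sup_\mu\Big\{h_\mu(T)+t\int g\,d\mu\Big\}=t\max\Big\{\int g\,d\mu^+,\int g\,d\mu^-\Big\},
\]
and every ergodic equilibrium state of $tg$ is $\mu^+$ or $\mu^-$. The left side fails to be analytic at some $t\in(0,1]$. The potential $g_0$ has exactly two ergodic equilibrium states.
\end{theorem}

A transition after which the pressure is affine is called a freezing transition. Such transitions were found on the full shift, for potentials that are not H\"older, by Hofbauer \cite{Hofbauer} and, with aperiodic ground states, by Bruin and Leplaideur \cite{BL}. Coronel and Rivera-Letelier \cite{CRL} found them for the geometric pressure of quadratic maps. In our examples the cause is different: the scatterers cast shadows, which forbid the orbits that would otherwise raise the pressure.

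Theorem~\ref{thm-holder} also gives an open set of H\"older functions with no periodic maximizing measure. Thus the theorem of Contreras \cite{Contreras} on typical periodic optimization for expanding maps does not carry over to all dispersing billiards. A shift space in which it fails was constructed in \cite{HJXZ}.

\begin{remark}
Finiteness of $\chi(\mu)$ is equivalent to integrability of $\log d(x,\cS_0)$, where $\cS_0\subset\cS$ is the set of grazing collisions. The nonadapted measures of {\rm\cite{CDLZ}} violate this condition. Ours satisfy it: their orbits narrowly miss scatterers, but never nearly graze the ones they hit.

Our tables are special, since sixteen scatterers are exactly tangent to prescribed trajectories. We make no claim about typical tables, and we do not determine the order of the transition at $t_c$.
\end{remark}

\section{Setting}

A table is the complement in $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ of finitely many disjoint closed disks. It has finite horizon if every sufficiently long segment meets the interior of a disk. The billiard map $T$ acts on the set of pairs $(q,\vf)$, where $q$ is a boundary point and $\vf\in[-\frac\pi2,\frac\pi2]$ is the angle from the normal to the outgoing velocity. Tangencies count as collisions. We write $\tau$ for the flight time, $\cS_0=\{|\vf|=\frac\pi2\}$ and $\cS=\cS_0\cup T^{-1}\cS_0$. As in \cite{bd2,CDLZ}, $\chi(\mu)=\infty$ if $\mu(\cS_0)>0$.

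We recall some facts from \cite[Chapters 3 and 4]{CM}. At a scatterer of curvature $\mathcal K$, the curvatures $\cB^-,\cB^+$ of a dispersing wave front before and after the collision satisfy
\begin{equation}\label{eq:front}
\cB^+=\cB^-+\frac{2\mathcal K}{\cos\vf},\qquad \cB^-\circ T=\frac1{\tau+1/\cB^+}.
\end{equation}
Let $u=\log(1+\tau\cB^+)\ge0$, computed for the unstable front. If $\chi(\mu)<\infty$, then $u$ and $\log J^uT$ differ by the coboundary of an integrable function, so $\chi(\mu)=\int u\,d\mu$. The smooth invariant measure has $h_\mu(T)=\chi(\mu)>0$, so $P(1)\ge0$.

The \emph{itinerary} of an orbit is the sequence of scatterers that its lift to $\mathbb R^2$ hits, up to a common translation. It determines the orbit. Indeed, let two orbits with the same itinerary have impact points $q_m,q'_m$ and outgoing velocities $v_m,v_m'$. By convexity, $F_m=\langle q_m-q_m',v_m-v_m'\rangle$ satisfies $F_{m+1}\ge F_m+\tau_{\min}|v_m-v_m'|^2$. Since $F_m=O(|v_m-v_m'|)$, it tends to $0$ as $m\to\pm\infty$. Hence $v_m=v_m'$ for all $m$, and $q_m=q_m'$ at each nongrazing collision.

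We bound entropy by the following form of Jensen's inequality. For a countable partition $\xi$ and an integrable function $\Psi$,
\begin{equation}\label{eq:jensen}
H_\mu(\xi)\le\int\Psi\,d\mu+\log\sum_{E\in\xi}\sup_Ee^{-\Psi}.
\end{equation}

\subsection{Strategy of proof}

Both theorems come from one construction, in five steps.
\begin{enumerate}[1.]
\item Define a hierarchy of blocks, in which a block of level $n+1$ consists of blocks of level $n$ separated by $2n$ or $2n+1$ zeros. It generates a subshift $K$ of zero entropy.
\item Realize all sequences by trajectories among small disks, the \emph{mirrors}, so that the letter $0$ expands more than the other letters.
\item Add much smaller disks, the \emph{dust}, which block everything except the trajectories of $K$ and those close to them. A collision with dust causes a very large expansion.
\item Show that a gap of only $2n$ zeros between two blocks of level $n$ forces a whole block of level $n+1$, unless dust is hit. As a result, every departure from the hierarchy costs extra zeros or a collision with dust.
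\item Show that this cost exceeds the entropy of the departures.
\end{enumerate}
Step 4 is the main point. The coding in Step 2 is the familiar one for open billiards \cite{Morita}, forced hierarchies go back to aperiodic tilings \cite{Robinson}, and Step 5 is an argument of Peierls type. We prove everything that we need about them.

\medskip\noindent
{\bf Notation.} We put $\gamma=10^{-3}$. The table depends on four parameters, chosen in this order: $\eta\in(0,\frac14)$, a large number $R$, a small number $\ve$, and a large integer $D$. Every statement is meant for $\ve$ small enough and then $D$ large enough. Constants $C,c>0$ are independent of $R,\ve,D$, and constants $C_\ve$ are independent of $D$.

\section{Construction of the table}

\subsection{A hierarchy of words}

Our letters are $0$ and the elements of $\cA=\{X_+,X_-,Y_+,Y_-\}$. We order them in two ways:
\[
\text{past order: } X_-<Y_-<0<Y_+<X_+,\qquad
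\text{future order: } Y_-<X_-<0<X_+<Y_+ .
\]
The four words
\[
X_{-\sigma}\,X_s\,Y_\sigma\,X_{-s},\qquad s,\sigma\in\{+,-\},
\]
are called \emph{cores}. No core contains two consecutive $Y$'s. Each of the other twelve words in $\cA^2$ occurs exactly once among the cores.

Assign the cores bijectively to the letters of $\cA$. For each $a\in\cA$ choose $b_1\cdots b_{16}\in\cA^{16}$ so that $b_7b_8b_9b_{10}$ is the core of $a$, $b_1=b_{16}=a$, and each letter of $\cA$ occurs four times. Define the \emph{blocks} of level $n$ by $A_0(a)=a$ and
\begin{equation}\label{eq:blocks}
A_{n+1}(a)=A_n(b_1)\,0^{k_1}A_n(b_2)\cdots0^{k_{15}}A_n(b_{16}),\qquad
k_i=\begin{cases}2n,&i=7,8,9,\\ 2n+1,&\text{otherwise.}\end{cases}
\end{equation}
Thus $A_n(a)$ begins and ends with $a$. Put
\[
W_n(a)=0^{2n}A_n(a)0^{2n},\qquad c_n=|A_n(a)|+2n .
\]
Then $c_0=1$ and $c_{n+1}=16c_n+14$, so
\begin{equation}\label{eq:lengths}
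16c_n\le c_{n+1}\le30c_n,\qquad |W_n(a)|<2c_n,\qquad |W_{n+1}(a)|\le32c_n .
\end{equation}
The word $W_{n+1}(a)$ contains the sixteen words $W_n(b_i)$, each with at least one more letter on both sides.

In any occurrence of $W_n(a)$, the nonzero letters form a maximal group of nonzero letters in which neighbors are separated by fewer than $2n$ zeros. Hence the blocks of two such occurrences, of any levels, are nested or disjoint.

We measure the excess of zeros in a word $w$ by
\[
Z(w)=\#\{i:w_i=0\}-\tfrac{14}{15}\#\{i:w_i\ne0\}.
\]
Induction on \eqref{eq:blocks} gives
\begin{equation}\label{eq:Z}
Z(A_n(a))=-2n-\tfrac{14}{15}.
\end{equation}

\begin{lemma}\label{lem-additive}
Let $\ell$ be a real function on finite words with $|\ell(vw)-\ell(v)-\ell(w)|\le Q$ for all $v,w$, and $|\ell(a)-\ell(b)|\le Q$ for $a,b\in\cA$. Then $\lambda=\lim_n\ell(A_n(a))/|A_n(a)|$ exists and is independent of $a$. Moreover there is $\rho=\frac{15}{29}(\ell(0)-\ell(a))+O(Q)$ such that
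\[
\ell(w)=\lambda|w|+\rho Z(w)+O(kQ)
\]
whenever $w$ is a concatenation of $k$ blocks and strings of zeros.
\end{lemma}

\begin{proof}
There is $\lambda_0$ with $|\ell(0^k)-k\lambda_0|\le Q$ for all $k$. If $\bar\ell_n$ is the mean of $\ell(A_n(a))$ over $a$, then $\ell(A_{n+1}(a))=16\bar\ell_n+(30n+12)\lambda_0+O(Q)$, which gives the limit. Let $\rho=\lambda_0-\lambda$ and $e(w)=\ell(w)-\lambda|w|-\rho Z(w)$. Then $e(0^k)=O(Q)$, so $e(A_{n+1}(a))=16\bar e_n+O(Q)$. Since $\bar e_n=o(16^n)$, this forces $\bar e_n=O(Q)$. Thus $e=O(Q)$ on all blocks, and the estimate follows. Comparing the words $0$ and $a$ gives the value of $\rho$.
\end{proof}

Let $K$ be the set of bi-infinite sequences all of whose finite subwords occur in blocks. In such a sequence, each nonzero letter lies in the blocks of an increasing sequence of words $W_n(a_n)$, $n\ge0$. A subword of length $|A_n(a)|$ meets at most two blocks of level $n$, so the number of subwords of a given length grows polynomially.

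Apply Lemma~\ref{lem-additive} to the number of occurrences of a word $v$. The limits $\nu[v]=\lambda$ define a shift invariant probability measure $\nu$ on $K$, and
\begin{equation}\label{eq:freq}
\nu[W_n(a)]\ge c/c_n .
\end{equation}
Birkhoff's theorem along the blocks containing the origin shows that almost every $\omega$ with $\omega_0\ne0$ has ergodic component $\nu$. So $\nu$ is ergodic. It has zero entropy. By \eqref{eq:freq} it is not periodic, and so it has no atoms.

\subsection{Marks}

Regard a word as an interval in which each letter has length $1$, and divide each letter into $60$ equal \emph{steps}. In each block we single out four steps, called \emph{marks}: two \emph{early} marks of opposite signs, and two \emph{late} marks of opposite signs.

In $A_0(a)$, steps $28,29$ are the early marks and steps $32,33$ are the late marks, with signs $+,-$ in each case. If $a$ has core $X_{-\sigma}X_sY_\sigma X_{-s}$, then $A_{n+1}(a)$ \emph{inherits} its marks, with their signs, as follows.
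\begin{enumerate}[$\circ$]
\item Its early marks are the early mark of sign $-\sigma$ and the late mark of sign $\sigma$ of its eighth sub-block $A_n(X_s)$.
\item Its late marks are the early mark of sign $s$ and the late mark of sign $-s$ of its ninth sub-block $A_n(Y_\sigma)$.
\end{enumerate}
These two sub-blocks are centered at distance $c_n/2$ from the center of $A_{n+1}(a)$. By induction and \eqref{eq:lengths}, if a block of level $n$ is centered at $0$, then
\begin{equation}\label{eq:marks}
\text{its early marks lie in }[-\tfrac{c_n}{20},-\tfrac{c_n}{100}],\quad\text{its late marks in }[\tfrac{c_n}{100},\tfrac{c_n}{20}].
\end{equation}

Each of the sixteen marks of level $n$ is inherited in exactly one place at level $n+1$. Following a mark through all higher levels gives an increasing sequence of words $W_n(a_n)$. Their union $p\in K$ is the \emph{reference sequence} of the mark. We always position $p$ so that its mark coincides with the copy of the mark under discussion.

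The rule of inheritance can be restated. Consider a mark of sign $s$ of a sub-block $A_n(b_i)$ in $W_{n+1}(a)$. If it is early, it is inherited exactly when $W_n(b_i)$ is preceded by $X_s$. If it is late, it is inherited exactly when $W_n(b_i)$ is followed by $Y_s$ (for $b_i=X_\pm$) or by $X_s$ (for $b_i=Y_\pm$). Since $W_n(Y_\pm)$ is never followed by a $Y$, we obtain:
\begin{quote}
$(*)$ Among the letters that can occur in that place, the one causing inheritance is the largest if $s=+$ and the smallest if $s=-$. The order is the past order for early marks and the future order for late marks.
\end{quote}

\subsection{The mirrors}

Inside an open disk of radius $1/10$ draw five directed closed polygons with $60$ edges, one for each letter. They share one vertex, the \emph{hub}. All other vertices are distinct and no three vertices are collinear, but edges may cross. Seen from the hub, the ten edges at the hub have arguments in an interval of length $1/2$. We arrange that the arguments of the five first edges increase in the future order, and those of the five last edges in the past order. A word now describes a path, with one edge for each step.

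Center a disk, called a \emph{mirror}, at each vertex. All mirrors have radius $\ve$, except for one on the polygon of $0$, not the hub, which has radius $e^{-R}\ve$.

A point on a mirror is given by the argument $\theta$ of its outward normal. We restrict $\theta$ to a fixed closed arc of length at most $1$. At the hub this arc contains the ten arguments in its interior. At any other vertex it is a short arc centered at the bisector of the two edges. All these normals make uniformly acute angles with the adjacent edges.

A \emph{chain} is a sequence of points $q_m$ in these arcs, on the successive mirrors of a directed path, indexed so that the hub is visited when $m\in60\mathbb Z$. The law of reflection at an interior point reads
\begin{equation}\label{eq:reflection}
\theta_m=\tfrac12\big(\arg(q_{m-1}-q_m)+\arg(q_{m+1}-q_m)\big).
\end{equation}
The absolute difference of the two sides is the \emph{error} at $m$. A chain without errors is \emph{exact}. The right side of \eqref{eq:reflection} takes values well inside the arcs and has derivatives $O(\ve)$. By the contraction principle, each bi-infinite sequence is followed by a unique exact chain. The segments of the exact chains of sequences in $K$ are called \emph{$K$-flights}.

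We use the coordinates $y_m=(-1)^m\theta_m$, and write $y_m(p)$ for the exact chain of a sequence $p$. Increasing $y_m$ and increasing $y_{m+1}$ move the two ends of the segment $q_mq_{m+1}$ to the same side of its line, at speeds comparable to the radii. We call this the $+$ side.

Let $\zeta_m$ be the difference of the coordinates of two chains on the same mirrors, $0\le m\le N$, with errors at most $E$. The derivative of the right side of \eqref{eq:reflection} in $\theta_{m\pm1}$ is negative and comparable to the radius of that mirror. So the mean value theorem gives
\[
\zeta_m=a_m\zeta_{m-1}+a'_m\zeta_{m+1}+O(E),\qquad ce^{-R}\ve\le a_m,a_m'\le C\ve .
\]
By the maximum principle for this recursion,
\begin{equation}\label{eq:green}
\zeta_m=G_m\zeta_0+G'_{N-m}\zeta_N+O(E),\qquad \ve^{(1+\gamma/2)k}\le G_k,G_k'\le\ve^{(1-\gamma/2)k}.
\end{equation}
The next lemma says that the nearer end decides the sign of $\zeta_m$.

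\begin{lemma}\label{lem-compare}
Suppose $E\le4\ve^N$ and $s\zeta_N\ge\ve^{\gamma N}$, where $s=\pm$. Then $s\zeta_m\ge\ve^{2N/3}$ for all $m\ge(\frac12+\gamma)N$. The symmetric statement holds for $\zeta_0$.
\end{lemma}

\begin{proof}
In \eqref{eq:green} we have $sG'_{N-m}\zeta_N\ge\ve^{(1/2+\gamma/4)N}$, and the other terms are $O(\ve^{(1/2+\gamma/2)N})$.
\end{proof}

Suppose two chains with errors $O(\ve)$ reach the hub along the same polygon and leave along different ones. By \eqref{eq:reflection}, at the hub $|\zeta|\ge c>\ve^\gamma$, and the larger coordinate belongs to the chain whose next letter is larger in the future order. The same holds for different preceding letters and the past order. So Lemma~\ref{lem-compare} applies whenever two words separate.

\begin{lemma}\label{lem-extreme}
Let a chain follow $W_{n+1}(a)$ with errors at most $4\ve^{120c_n}$. Consider a mark of a sub-block $A_n(b_i)$, with sign $s$ and reference sequence $p$. If this mark is not inherited, then $s(y_m-y_m(p))\le-\ve^{80c_n}$ at both of its ends.
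\end{lemma}

\begin{proof}
The chain and $p$ both follow $W_n(b_i)$, which has $N\le120c_n$ steps. Suppose the mark is late. By $(*)$ they separate right after this word, and the chain goes to the $-s$ side. By \eqref{eq:marks}, both ends of the mark satisfy $m\ge(\frac12+\gamma)N$. Now apply Lemma~\ref{lem-compare}. Early marks are symmetric.
\end{proof}

The sixteen marks of level $0$ correspond to sixteen \emph{marked edges}. For such a mark, of sign $s$, we call the flight of its reference sequence at the mark the \emph{wall} of the edge. The $s$ side of the wall is its \emph{outer} side. Lemma~\ref{lem-extreme} shows that every $K$-flight along this edge lies strictly on the inner side, unless the mark is inherited at all levels. In that case the sequence is the reference sequence and the flight is the wall.

\subsection{The dust and the measures $\mu^\pm$}

Let $\Omega$ be the union of all $K$-flights, a compact set, and put
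\[
r=\ve^D,\qquad\delta=r^{1/2+\eta}.
\]
On each wall fix a point away from the mirrors and from the flights along all other edges. Place a disk of radius $r$ tangent to the wall at that point, on the outer side. These sixteen disks are the \emph{guards}.

\begin{lemma}\label{lem-dust}
There is a finite family of disks of radius $r$, called \emph{grains}, such that:
\begin{enumerate}[\rm(a)]
\item the centers of the grains and guards are $\delta$-separated;
\item the centers of the grains are at distance at least $1.1r$ from $\Omega$ and $2r^\eta$ from the mirrors;
\item every segment of length $r^\eta$ at distance at least $1.5r$ from $\Omega$ and $3r^\eta$ from the mirrors meets the interior of a grain.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a Poisson process of intensity $\delta^{-2}$ on $\mathbb T^2$. Keep as centers the points that satisfy (b) and have no other point of the process, and no center of a guard, within distance $\delta$.

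Among the segments in (c) choose an $r/10$-dense family of $O(r^{-4})$ segments. Along each place at least $cr^\eta/\delta$ rectangles of length $\delta$ and width $r/2$, centered on the segment, at distance $3\delta$ or more from each other and from the guards. With probability at least $cr/\delta$, the $\delta$-neighborhood of a given rectangle contains exactly one point of the process and this point is in the rectangle. Such a point is kept. These events are independent along a segment, so they all fail with probability at most $\exp(-cr^{1+\eta}\delta^{-2})=\exp(-cr^{-\eta})$. Hence with positive probability every chosen segment has a kept point within $r/4$, which gives (c).
\end{proof}

The guards and grains form the \emph{dust}; there are $O(\delta^{-2})$ of them. The scatterers of our table are the mirrors and the dust. By (c), every segment of length $1$ meets the interior of a grain, so the horizon is finite.

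The exact chain of $\omega\in K$ touches no dust unless $\omega$ is a shift of a reference sequence. So for $\nu$-almost every $\omega$ it is an orbit of $T$. Averaging the image of $\nu$ over the $60$ steps gives a $T$-invariant measure $\mu^+$. Let $\mu^-$ be its time reversal.

\begin{proposition}\label{prop-measures}
The measures $\mu^\pm$ are distinct, ergodic, nonatomic and not adapted. They have zero entropy and the same finite exponent $\chi_*$, which does not depend on $D$.
\end{proposition}

\begin{proof}
They are distinct because they traverse the polygons in opposite directions. Ergodicity, absence of atoms and zero entropy come from $\nu$. Their orbits hit only mirrors, with $\cos\vf\ge c$, so their exponents are finite and independent of $D$. The two exponents of $\mu^+$ add up to zero because $T$ preserves an area form, and time reversal then gives $\chi(\mu^-)=\chi(\mu^+)$.

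Fix a wall with reference sequence $p=\bigcup_nW_n(a_n)$. The collision at which the wall starts, in either direction, lies in $T^{-1}\cS_0$. Let $E_n$ be the set of sequences that agree with $p$ on $W_n(a_n)$. For $\omega\in E_n$, the corresponding collision is within $C2^{-c_n}$ of $\cS$, by \eqref{eq:marks} and \eqref{eq:green}. The sets $E_n$ decrease, so \eqref{eq:freq} and \eqref{eq:lengths} give
\[
\int|\log d(x,\cS)|\,d\mu^\pm\ge c\sum_{n\ge1}(c_n-c_{n-1})\,\nu(E_n)-C=\infty.\qedhere
\]
\end{proof}

\section{Orbits that follow the polygons}

\subsection{Regular passages}

A \emph{passage} is the part of an orbit between two consecutive collisions with mirrors. Its \emph{chord} is the segment joining its ends. The \emph{depth} of a collision is $\log\cos\vf/\log\ve\in[0,\infty]$.

A passage is \emph{regular} if it has no collision with dust, or has just one, with a guard and of depth at least $2D$. These collisions with guards are called \emph{soft}. All other collisions with dust are \emph{hard}. A collision of depth $h$ turns the velocity by at most $\pi\ve^h$, so a regular passage stays within $O(r^2)$ of its chord. A \emph{stretch} is a maximal sequence of consecutive regular passages.

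\begin{lemma}\label{lem-regular}
\begin{enumerate}[\rm(a)]
\item The chords of regular passages are uniformly close to $K$-flights or their reversals as $D\to\infty$. The mirror collisions of a stretch, or of its time reversal, form a chain.
\item The chord of a regular passage along a marked edge does not have both ends strictly on the outer side of the wall.
\item If a flight ending at the hub is within $r^{100}$ of a $K$-flight, then the next $60$ passages are regular. The same holds for the preceding $60$ passages if the flight starts at the hub.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If the first claim fails, some chords converge to a segment $I$ that joins two mirrors, enters no mirror, and is not a $K$-flight in either direction. The set of $K$-flights has Hausdorff dimension zero, by \eqref{eq:green} and the polynomial growth of the number of words. No $K$-flight overlaps $I$ in an interval, and a transverse intersection point is a locally Lipschitz function of the flight. So $I$ has a point outside $\Omega$ and the mirrors. By Lemma~\ref{lem-dust}(c) the passages hit grains near this point, a contradiction. The second claim follows by continuity: after a passage close to a $K$-flight, the next regular passage is close to the next $K$-flight.

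(b) Otherwise the distance from the line of the wall is a positive affine function on the chord. The chord avoids the interior of the guard, also when the passage is reflected by it. So this distance is at least $2r$ opposite the point of tangency, and at least $1.8r$ on a subsegment of length independent of $D$. Near the guard, $\Omega$ lies on the inner side. By Lemma~\ref{lem-dust}(c) the passage hits a grain.

(c) Follow the orbit and the exact chain of the $K$-flight for one letter, and let $x$ bound their distance in position and direction. Each passage without dust multiplies $x$ by at most $C_\ve$. While $x<r/10$, no grain is hit. Since $K$-flights do not enter guards, a guard can be hit only with $\cos^2\vf\le Cx/r$, and then $x$ becomes at most $C_\ve\sqrt{x/r}$. There are at most four guards on the way, so $x$ and $\cos\vf$ are bounded successively by $r^{49},r^{23},r^{10},r^4$. All these collisions have depth at least $2D$.
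\end{proof}

We read a stretch in the direction in which it forms a chain. A \emph{piece} is a finite part of a stretch that begins and ends at the hub. We denote a piece by the word $w$ that it follows, placed on $[0,|w|]$, and write $j(w)$ for its number of soft collisions.

Removing fewer than $60$ passages from each end of a finite stretch leaves a largest piece, possibly empty, which we call \emph{complete}. By Lemma~\ref{lem-regular}(c), the first and last flights of a complete piece are not within $r^{100}$ of any $K$-flight.

\subsection{Short gaps force the next level}

A \emph{tile} of level $n$ in a piece is an occurrence of some $W_n(a)$ in which all soft collisions have depth at least $120c_n$. Every nonzero letter is a tile of level $0$.

\begin{lemma}\label{lem-force}
Suppose the blocks of two tiles of level $n$ in a piece $w$ are separated by exactly $2n$ zeros. Then there is a unique copy $W$ of a word $W_{n+1}(a)$, possibly protruding from $[0,|w|]$, in which they are consecutive blocks of the core. Suppose also that no soft collision located in $W$ has depth in $[c_n/100,\,120c_{n+1})$.
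\begin{enumerate}[\rm(a)]
\item If $W$ does not protrude, then it is a tile.
\item If $w$ is complete and $n\ge1000D$, then $W$ agrees with $w$ where they overlap, and it protrudes by fewer than $2D$ letters at each end.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose the first tile is $W_n(Y_\pm)$ and the next letter is $Y_s$. The reference sequence of its late mark of sign $s$ continues with $X_s$ instead. By the future order, \eqref{eq:marks} and Lemma~\ref{lem-compare}, the chord at this mark is strictly outside the wall. This contradicts Lemma~\ref{lem-regular}(b). So the two blocks are not both of type $Y$, and $W$ exists and is unique.

Assume the hypothesis of (a) or (b). Let $J=[\alpha,\beta]\subset W\cap[0,|w|]$ be the largest interval of steps that contains both tiles, on which $w$ agrees with $W$, and in which no soft collision has depth less than $c_n/100$. Its number of steps $N$ satisfies $120c_n\le N<120c_{n+1}$, and the errors of the chain on $J$ are at most $4\ve^{120c_{n+1}}$. Call the end $\beta$ \emph{premature} if it is not the end of $W$ and one of the following holds:
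\begin{enumerate}[(i)]
\item the letters of $w$ and $W$ after $\beta$ differ;
\item they agree, but the next passage has a soft collision of depth $h<c_n/100$;
\item $\beta=|w|$, and $W$ continues for at least $2D$ letters.
\end{enumerate}
Define premature $\alpha$ in the same way. We must show that neither end is premature.

\smallskip\noindent
\emph{Claim. Suppose $J$ contains both early marks of $W$, or both late marks, and these two marks lie at least $c_n/10$ to the right of the midpoint of $J$. Then $\beta$ is not premature.} The symmetric statement holds for $\alpha$.

\smallskip
Let $p^+,p^-$ be the reference sequences of the two marks, labeled by sign. Both contain $W$. Since $\gamma|J|\le0.032c_n$, the marks are in the range of Lemma~\ref{lem-compare}. Therefore the last point of the chain on $J$ satisfies
\begin{equation}\label{eq:squeeze}
y_m(p^-)-\ve^{0.11c_n}\le y_m\le y_m(p^+)+\ve^{0.11c_n},
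\end{equation}
for otherwise one of the two marks would violate Lemma~\ref{lem-regular}(b). The inequalities used here remain true if the chain is lengthened or shortened by one step.

In case (i), $y_m$ differs from both $y_m(p^\pm)$ by at least $c$, in the same direction. This contradicts \eqref{eq:squeeze}.

In case (ii), lengthen the chain by continuing straight through the guard to the next mirror. Both ends of this new flight satisfy \eqref{eq:squeeze}. The flights of $p^+$ and $p^-$ along this edge are not outside its wall, so the new flight goes at most $\ve^{0.11c_n}$ outside the wall. But it penetrates the guard by
\[
r(1-|\sin\vf|)\ge\tfrac12\ve^{D+2h}\ge\tfrac12\ve^{c_n/40},
\]
because $2D\le h<c_n/100$. This is a contradiction.

Case (iii) arises only under (b), so $c_n\ge1000D$. The last step of $J$ is not a mark, and both of its ends satisfy \eqref{eq:squeeze}. At these ends $|y_m(p^+)-y_m(p^-)|\le r^{110}$ by \eqref{eq:green}, since $p^\pm$ agree for $2D$ letters on both sides of $\beta$. So the last flight of $w$ is within $r^{100}$ of a $K$-flight, which is impossible for a complete piece. The claim is proved.

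\smallskip
Now place the origin at the center of $W$ and take $c_n$ as the unit of length. The blocks of the core are centered at $\pm\frac12,\pm\frac32$. By \eqref{eq:marks}, the early marks of $W$ lie in $[-0.55,-0.45]$ and the late marks in $[0.45,0.55]$. The interval $J$ contains $[-2,0]$, $[-1,1]$ or $[0,2]$.

If $J\supset[-2,0]$ and $\beta<0.55$, then $\beta$ is premature and the midpoint of $J$ is less than $-0.7$. This contradicts the claim for the early marks. The case of $[0,2]$ is symmetric. So $J$ contains all four marks.

Suppose $\beta$ is premature. By the claim for the late marks, the midpoint of $J$ exceeds $0.35$. By the symmetric claim for the early marks, $\alpha$ is not premature. So $\alpha$ is the left end of $W$ or, under (b), is within $2D/c_n\le0.002$ of it. Then the midpoint of $J$ is at most $0.001$, a contradiction. In the same way $\alpha$ is not premature.
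\end{proof}

The blocks of the tiles of a piece are nested or disjoint. Taking the maximal ones, we write
\begin{equation}\label{eq:decomp}
w=0^{k_0}A_{n_1}(a_1)\,0^{k_1}\cdots A_{n_l}(a_l)\,0^{k_l}.
\end{equation}
Put $n_0=n_{l+1}=0$ and $e_i=k_i-n_i-n_{i+1}$. Tiles include their surrounding zeros, so $k_i\ge2\max\{n_i,n_{i+1}\}$, that is,
\begin{equation}\label{eq:slack}
e_i\ge|n_i-n_{i+1}|\qquad(0\le i\le l).
\end{equation}
The \emph{complexity} of the piece is $\cC(w)=\sum_{i=0}^l(1+e_i)$. Its \emph{description} consists of \eqref{eq:decomp} and the set of steps with soft collisions. The description and the direction determine the itinerary of the piece.

\begin{proposition}\label{prop-cost}
\begin{enumerate}[\rm(a)]
\item Every piece satisfies $|Z(w)|\le\cC(w)$ and
\[
Z(w)\ge\tfrac1{30}\cC(w)-C\big(j(w)+L\big)
\]
with $L=\log(2+|w|)$. For a complete piece this also holds with $L=D$.
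\item There are at most $e^{7k}$ descriptions of complexity $k$. Hence the sum of $e^{-8\cC}$ over all descriptions is less than $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $S=\sum e_i$. By \eqref{eq:Z}, $Z(w)=S-\frac{14}{15}l$, which gives the first bound. Call a gap $0^{k_i}$ with $0<i<l$ \emph{short} if $e_i=0$, and let $b$ be the number of short gaps. Then $S\ge l-1-b$, so
\[
Z(w)=\tfrac1{30}(S+l)+\tfrac{29}{30}(S-l)\ge\tfrac1{30}\cC(w)-b-1 .
\]
It remains to bound $b$. By \eqref{eq:slack}, a short gap has $2n$ zeros and lies between two blocks of the same level $n$. Short gaps of level $n$ are spaced at least $c_n$ apart. By maximality, the word $W$ of Lemma~\ref{lem-force} is not a tile. This leaves two possibilities.

The first is that $W$ contains a soft collision of depth in $[c_n/100,120c_{n+1})$. A given collision lies in this range for boundedly many $n$, and for each $n$ it is within $32c_n$ of boundedly many short gaps of level $n$. So there are at most $Cj(w)$ such gaps.

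Otherwise $W$ protrudes. The gap is then within $32c_n$ of an end of $w$, so each level contributes boundedly many gaps. There are $O(\log(2+|w|))$ levels in all. If $w$ is complete, Lemma~\ref{lem-force}(b) shows that either $n<1000D$ or $2n+2$ is within $2D$ of $k_0$ or $k_l$. This leaves $O(D)$ levels.

(b) We first show that a soft collision in a tile of level $n$ occurs at one of the four marks of its block. It occurs at a mark of level $0$. Suppose this mark is inherited up to some level $i<n$ and no further. By Lemma~\ref{lem-extreme}, the chord lies at least $c\ve^{1+80c_i}$ inside the wall. The passage is within $C\ve^{120c_n}$ of its chord, so it cannot reach the guard.

Thus each block in \eqref{eq:decomp} has $4$ possible types and at most $16$ patterns of soft collisions. There are at most $2^k$ sequences $(e_i)$ of complexity $k$. Given one, \eqref{eq:slack} leaves at most $\prod(2e_i+1)\le e^{2k}$ choices of levels, and these determine the $k_i$. Finally $128e^2<e^7$.
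\end{proof}

\subsection{An entropy estimate}

An \emph{excursion} is the part of an orbit from one hard collision to the next. It is \emph{direct} if it is a single flight. Otherwise it consists of a flight to a mirror, a stretch (possibly empty), and a flight to a dust disk. Given the initial disk, its itinerary is then determined by the description of its complete piece, the final disk, and a bounded number of further choices.

We write $\sum\psi$ for the sum of a function $\psi$ over the collisions of a piece or an excursion, omitting the last one.

\begin{proposition}\label{prop-entropy}
Let $\mu$ be ergodic and $\psi\in L^1(\mu)$. Suppose the following hold on an invariant set of full measure.
\begin{enumerate}[\rm(i)]
\item For some $B$, every piece satisfies $\sum\psi\ge9\cC(w)+j(w)-B\log(2+|w|)$.
\item For each dust disk, the sum of $\sup e^{-\sum\psi}$ over the itineraries of excursions starting at that disk is less than $1$.
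\end{enumerate}
Then $h_\mu(T)<\int\psi\,d\mu$, unless $\mu$ is $\mu^+$ or $\mu^-$.
\end{proposition}

\begin{proof}
Suppose first that hard collisions have positive measure, and induce on them. The partition $\xi$ by the itinerary of the next excursion is a generator. The current disk is determined by the previous excursion, so the induced entropy is at most the conditional entropy of $\xi$ given that disk. By \eqref{eq:jensen} and (ii), this is finite and less than the mean of $\sum\psi$. The formulas of Abramov and Kac give $h_\mu(T)<\int\psi\,d\mu$.

Otherwise almost every orbit is a bi-infinite stretch, and by ergodicity they all have the same direction. Suppose $h_\mu(T)\ge\int\psi\,d\mu$. Induce on the hub, obtaining a measure $\mu'$ of entropy $h'$, and let $w$ be the piece formed by the next $N$ letters. Let $\xi_N$ be the partition by the description of $w$. Using (i), the formulas of Kac and Abramov, \eqref{eq:jensen} and Proposition~\ref{prop-cost}(b), we get
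\[
\int(9\cC+j)\,d\mu'-B\log(2+N)\le Nh'\le H_{\mu'}(\xi_N)\le8\int\cC\,d\mu'.
\]
So $\int(\cC+j)\,d\mu'=O(\log N)$. As $\int j\,d\mu'$ is proportional to $N$, almost every orbit has no soft collision and is an exact chain. By Lemma~\ref{lem-additive} and $|Z|\le\cC$, a fixed word $v$ occurs $N\nu[v]+O(\cC(w))$ times in $w$. Integrating and letting $N\to\infty$ shows that the sequence of letters has law $\nu$. Hence $\mu$ is $\mu^+$ or $\mu^-$.
\end{proof}

\section{Proof of Theorem \ref{thm-geometric}}

We may assume $t_0<2$. Choose $\eta$ so that $(1-\eta)t_0>1+3\eta$. We will check the hypotheses of Proposition~\ref{prop-entropy} for
\[
\psi=t_0(u-\chi_*)
\]
on orbits without grazing collisions. We treat pieces that run forward. The other direction is the same, with $\mu^-$ in place of $\mu^+$.

For a word $w$, send a flat front along an exact chain following $w$, ignoring the dust, and let $\ell(w)$ be the sum of $\log(1+\tau\cB^+)$ over its $N=60|w|$ flights. By \eqref{eq:green}, two such chains have $|\zeta_m|\le2^{-m}+2^{m-N}$. In \eqref{eq:front}, both $\log(1+\tau\cB^+)$ and the next value of $\cB^-$ are Lipschitz functions of $(\tau,\vf,\cB^-)$, uniformly in $R$ and $\ve$. The second is bounded, and it contracts $\cB^-$ by the factor $(1+\tau\cB^+)^{-2}\le\frac14$. So changing the chain, or changing the initial front to one of bounded curvature, changes $\ell(w)$ by at most $C$. Increasing the initial curvature only increases the sum.

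Each term of $\ell$ is the logarithm of the curvature of the mirror, up to $O(1)$. Hence Lemma~\ref{lem-additive} applies with $Q\le C$ and
\[
\rho=\tfrac{15}{29}R+O(1).
\]
Birkhoff's theorem along blocks gives $\lambda=60\chi_*$.

Let $w$ be a piece with $j$ soft collisions, so that it has $60|w|+j$ flights. Removing the letters that contain soft collisions leaves at most $j+1$ exact chains. A flight from dust to a mirror has $\tau\ge r^\eta$, so by \eqref{eq:front} its initial collision has
\begin{equation}\label{eq:dustcost}
u\ge(1-\eta)\log(1/r).
\end{equation}
Since $u\ge0$ everywhere, Lemma~\ref{lem-additive} and Proposition~\ref{prop-cost}(a) give
\begin{align*}
\sum(u-\chi_*)&\ge\rho Z(w)-C\,\cC(w)+\big(\tfrac12\log(1/r)-C_\ve\big)j\\
&\ge\big(\tfrac\rho{30}-C\big)\cC(w)+\big(\tfrac12\log(1/r)-C_\ve\big)j-C\rho L .
\end{align*}
Choose $R$ so that $\rho/30-C\ge9$, then $\ve$ so that $2C\rho\le\eta\log(1/\ve)$, and then $D$ so that the coefficient of $j$ is at least $1$. This proves (i). For a complete piece we may take $L=D$, and we obtain
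\begin{equation}\label{eq:complete}
\sum\psi\ge9\cC(w)-\eta\log(1/r).
\end{equation}

We turn to (ii). In an excursion that is not direct, the first collision satisfies \eqref{eq:dustcost}. Boundedly many other collisions lie outside its complete piece, and each has $\psi\ge-C_\ve$. By \eqref{eq:complete} and Proposition~\ref{prop-cost}(b), these excursions contribute at most
\[
C_\ve\,\delta^{-2}\,r^{(1-\eta)t_0-\eta}=C_\ve\,r^{(1-\eta)t_0-1-3\eta}.
\]
A direct excursion between disks with centers $z,z'$ in $\mathbb R^2$ has $e^u\ge|z-z'|/r$. The centers are $\delta$-separated and $t_0<2$, so direct excursions contribute at most
\[
C_\ve\sum_{0<|z'-z|\le2}\frac{r^{t_0}}{|z-z'|^{t_0}}\le C_\ve\,r^{t_0}\delta^{-2}=C_\ve\,r^{t_0-1-2\eta}.
\]
Both bounds tend to $0$ as $D\to\infty$. So (ii) holds for large $D$, and this fixes the table.

By Proposition~\ref{prop-entropy},
\begin{equation}\label{eq:main}
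h_\mu(T)<t_0\big(\chi(\mu)-\chi_*\big)\qquad\text{for every ergodic }\mu\ne\mu^\pm,
\end{equation}
the case $\chi(\mu)=\infty$ being trivial. With Proposition~\ref{prop-measures}, this proves part (a).

By the ergodic decomposition, the function
\[
F(t)=P(t)+t\chi_*=\sup_\mu\big\{h_\mu(T)-t(\chi(\mu)-\chi_*)\big\}
\]
is nonnegative and nonincreasing on $(0,\infty)$, and $F(t_0)=0$. It is convex and finite, hence continuous. Also $F(1)\ge\chi_*>0$. So its first zero $t_c$ lies in $(1,t_0]$, which proves (b).

Finally let $t>t_c$. Then $\mu^\pm$ are equilibrium states. Any ergodic equilibrium state $\mu$ satisfies
\[
t(\chi(\mu)-\chi_*)=h_\mu(T)\le t_c(\chi(\mu)-\chi_*),
\]
so $\chi(\mu)=\chi_*$, and $\mu=\mu^\pm$ by \eqref{eq:main}. This proves (c). \qed

\section{Proof of Theorem \ref{thm-holder}}

The table is now fixed, and constants may depend on it and on $\kappa$. Take $1\le B_1\le B_2$. Let $g_0=-B_1$ on the smallest mirror, $g_0=-B_2$ on the dust, and $g_0=0$ on the other mirrors. Given $g$ with $\|g-g_0\|_{C^\kappa}\le1$, put
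\[
g_*=\max\Big\{\int g\,d\mu^+,\int g\,d\mu^-\Big\},\qquad\psi=g_*-g .
\]
Then $\psi\ge-CB_1$ everywhere, and $\psi\ge B_2-CB_1$ on the dust.

Fix a direction, and let $\ell(w)$ be the sum of $-g$ along an exact chain following $w$. The contribution of $g_0$ is $B_1$ times the number of zeros. By \eqref{eq:green}, the contribution of $g-g_0$ depends on the chain only up to a constant. So Lemma~\ref{lem-additive} applies with $Q\le C$, $\rho=\frac{15}{29}B_1+O(1)$ and $\lambda=-60\int g\,d\mu^\pm\ge-60g_*$. Removing the letters with soft collisions as before, we find that every piece satisfies
\[
\sum\psi\ge\big(\tfrac\rho{30}-C\big)\cC(w)+(B_2-CB_1)\,j(w)-CB_1L .
\]
Choose $B_1$ so that $\rho/30-C\ge9$. Then hypothesis (i) of Proposition~\ref{prop-entropy} holds for large $B_2$. Every excursion begins on the dust, so the sum in (ii) is at most $C\exp(CB_1D-B_2)$. This is less than $1$ for large $B_2$. Both choices are uniform in $g$. Therefore
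\[
h_\mu(T)<g_*-\int g\,d\mu\qquad\text{for every ergodic }\mu\ne\mu^\pm .
\]
The right side is positive, so the inequality persists when that side is multiplied by $t\ge1$. This gives the formula for the pressure of $tg$ and the statement about its equilibrium states.

The pressure of $tg$ minus $tg_*$ is continuous and nonincreasing for $t\ge0$. It is positive at $t=0$ and vanishes for $t\ge1$, so it is not analytic at its first zero. Finally, $g_0$ is invariant under time reversal. Hence $\int g_0\,d\mu^+=\int g_0\,d\mu^-$, and both measures are equilibrium states of $g_0$. \qed

\end{document}
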